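\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\X}{{\rm X}}
\newcommand{\Xdm}{(\X,{\sf d},\mm)}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\phi}{\varphi}

\title[Stability in distribution for the Sobolev inequality]{An elementary proof of stability in distribution for the Sobolev inequality under a curvature dimension condition}
\author{Claude}
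\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fathi and Violo showed that, on an essentially non-branching $\CD(N-1,N)$ space, the distribution of an $\eps$-almost extremal function for the sharp Sobolev inequality lies within Wasserstein distance $C\sqrt{N\eps}$ of that of an Aubin-Talenti bubble. Their proof rests on the dimensionally sharp stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss. In this note we replace that theorem by a short argument in one variable calculus. The argument works for every real $N\ge3$ and also gives the corresponding result for the log Sobolev inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit a theorem of Fathi and Violo \cite{FV26} on the distribution of functions that almost saturate the sharp Sobolev inequality under a positive lower bound on the Ricci curvature. Our aim is to prove it without appealing to any other stability result. Let us first recall the problem.

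Let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space with $N>2$ and $\mm(\X)=1$. The basic example is a closed $N$-dimensional manifold with ${\rm Ric}\ge N-1$ and its normalized volume. Setting $2^*\coloneqq\frac{2N}{N-2}$ and $A_N\coloneqq\frac{2^*-2}{N}$, one has \cite{Ilias83,CM17b}
\begin{equation}\label{eq:sobolev}
\|u\|_{L^{2^*}(\mm)}^2\le A_N\||\nabla u|\|_{L^2(\mm)}^2+\|u\|_{L^2(\mm)}^2,\qquad \forall u\in W^{1,2}(\X).
\end{equation}
On the round sphere the extremal functions are the \emph{Aubin-Talenti bubbles}. The distributions of the positive, non-constant bubbles of unit $L^{2^*}$-norm are the probability measures
\begin{equation}\label{eq:muA}
\mu_A\coloneqq\frac{t^{-\frac N{N-2}}}{c_{A,N}}\Big[\big(A^{\frac2{N-2}}-t^{\frac2{2-N}}\big)\big(t^{\frac2{2-N}}-A^{\frac2{2-N}}\big)\Big]^{\frac{N-2}2}\mathbf 1_{[A^{-1},A]}(t)\d t,\qquad A>1.
\end{equation}
Nobili and Violo \cite{NV22,NV24} described by compactness the Riemannian spaces and the functions that come close to equality in \eqref{eq:sobolev}. The following quantitative statement is \cite[Theorem 1.1]{FV26}, where $N$ is assumed to be an integer.

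\begin{theorem}[Sobolev inequality on $\CD(N-1,N)$ spaces]\label{thm:sobolev}
Let $N\ge3$ be a real number and let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space with $\mm(\X)=1$. Let $\eps>0$ and let $u\in W^{1,2}(\X)$ satisfy
\begin{equation}\label{eq:hyp}
\|u\|_{L^{2^*}(\mm)}=1,\qquad (1-\eps)A_N\||\nabla u|\|_{L^2(\mm)}^2+\|u\|_{L^2(\mm)}^2\le1.
\end{equation}
Then, after possibly replacing $u$ by $-u$,
\[
\inf_{A>1}W_{2^*}(u_\sharp\mm,\mu_A)\le C\sqrt{N\eps},
\]
where $C$ is an absolute constant.
\end{theorem}

The power of $\eps$ cannot be improved \cite[Section 4.3]{FV26}. In the proof given there, the dependence on $N$ comes from the theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, which determines the order of the Bianchi-Egnell constant \cite{BE91} in $\R^N$. That theorem combines a spectral analysis near the bubbles, in which the perturbation is cut into three ranges of amplitude, with competing symmetries and a continuous rearrangement flow. Functions that change sign require a further argument. The recent extensions to the $p$-Sobolev inequality \cite{ZZ26} and to Caffarelli-Kohn-Nirenberg inequalities \cite{LW26} follow the same local-to-global scheme. We need none of these tools. Our only external input is the P\'olya-Szeg\H{o} inequality, which is also used in \cite{FV26}.

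\begin{remark}
As explained in \cite[Remark 1.2]{FV26}, the passage through $\R^N$ leaves the dependence on $N$ undetermined when $N$ is not an integer. Theorem \ref{thm:sobolev} settles this point for $N\ge3$. On the other hand our method is one-dimensional, and we do not reprove the theorem of \cite{DEFFL} in $\R^N$.
\end{remark}

The proof includes the endpoint $N=\infty$, and thus also gives \cite[Theorem 1.3]{FV26}. For $\sigma>0$ let $L_\sigma$ be the law of $e^Y$, where $Y$ is Gaussian with mean $-\sigma^2$ and variance $\sigma^2$.

\begin{theorem}[Log Sobolev inequality on $\RCD(1,\infty)$ spaces]\label{thm:lsi}
Let $\Xdm$ be an $\RCD(1,\infty)$ space with $\mm(\X)=1$. Let $\eps>0$ and let $u\in W^{1,2}(\X)$ satisfy
\begin{equation}\label{eq:hyp lsi}
\|u\|_{L^2(\mm)}=1,\qquad \int|\nabla u|^2\d\mm-\frac12\int u^2\log(u^2)\d\mm\le\eps.
\end{equation}
Then, after possibly replacing $u$ by $-u$, we have $\inf_{\sigma>0}W_2(u_\sharp\mm,L_\sigma)\le C\sqrt\eps$, where $C$ is an absolute constant.
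\end{theorem}

In both theorems one can take $C=4\cdot10^6$. We have made no effort to lower this value.

\medskip
\noindent\textbf{Strategy}
\medskip

As in \cite{FV26}, we first rearrange $u$ onto a weighted interval, which does not change its distribution. We then change variables so that the bubbles become the translates of a single profile $Q$ on the line. This profile is a saddle point of an action $\cS(w)=\int (w')^2+V(w)$. If $w$ is the function corresponding to $u$, the hypothesis says that \emph{every} multiple of $w$ has action at most $\cS(Q)+O(N\eps)$.

We are therefore free to translate $w$ and to multiply it by a constant. The main idea is to use these two parameters to make $w$ agree with $Q$ at two nearby points $\pm r$. This cuts the line into three intervals, on each of which $Q$ is a minimizer. The middle interval is so short that the Poincar\'e inequality dominates the potential. On the two half lines the excess of action is exactly the squared $L^2$-norm of the error in a first order equation solved by $Q$, and Gronwall's lemma applies.

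The ingredients are classical. The change of variables is the Emden-Fowler transformation, see e.g.\ \cite{DELL14}. Maximizing the action along rays goes back to Nehari \cite{Nehari60}. Completing the square in the action is the device of Sz.-Nagy \cite{Nagy41}, also known under the names of Bogomolny and of Modica and Mortola. Deducing coercivity from such a square by solving a first order equation is familiar from the stability theory of solitons, see e.g.\ \cite{GP15}. A direct treatment of the radial Sobolev inequality, by mass transport and with a non-sharp exponent, is contained in \cite{CFMP}.

\section{Background}

\subsection{The model spaces}\label{sec:models}
We refer to \cite{CM17a,AM16,NV25} for Sobolev functions and curvature dimension conditions on metric measure spaces. These notions enter only through Theorem \ref{thm:polya} below. We use two weighted intervals:
\begin{itemize}
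\item $I_N$ is $(0,\pi)$ with the probability measure $\mm_N$ proportional to $\sin^{N-1}\theta\d\theta$;
\item $I_\infty$ is $\R$ with the standard Gaussian measure $\gamma$.
\end{itemize}
In both cases $W^{1,2}$ consists of the locally absolutely continuous functions $f$ such that $f$ and $f'$ are square integrable for the weight. For $b\in\R$ set
\[
B_b(\theta)\coloneqq(\cosh b-\sinh b\,\cos\theta)^{1-\frac N2}\quad\text{on }I_N,\qquad E_b(s)\coloneqq e^{bs-b^2}\quad\text{on }I_\infty.
\]
For $b\ne0$ we have $(E_b)_\sharp\gamma=L_{|b|}$, and $(B_b)_\sharp\mm_N=\mu_A$ with $A=e^{(N-2)|b|/2}$. The latter follows by substituting $t=B_b(\theta)$ and noting that $y=t^{2/(2-N)}$ satisfies $(e^{|b|}-y)(y-e^{-|b|})=\sinh^2b\,\sin^2\theta$. As $b\to0$, $B_b\to1$ uniformly and $E_b\to1$ in $L^2(\gamma)$.

\subsection{An action on the line}\label{sec:action}
Fix $k\in[\frac12,\infty]$, which will be $\frac{N-2}2$, and put $p\coloneqq2+\frac2k$, with $\frac1\infty=0$. Define
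\begin{align*}
V(y)&\coloneqq k(y^2-|y|^p), & Q(x)&\coloneqq\cosh(x/\sqrt k)^{-k}, &&\text{if }k<\infty,\\
V(y)&\coloneqq-y^2\log(y^2), & Q(x)&\coloneqq e^{-x^2/2}, &&\text{if }k=\infty.
\end{align*}
Note that $V\in C^1(\R)$ and that $V\ge0$ on $[-1,1]$. On this interval we define an odd function $F$ and an even function $G$ by
\[
F(y)\coloneqq{\rm sign}(y)\sqrt{V(y)},\qquad G(y)\coloneqq2\int_0^yF.
\]
Direct differentiation gives
\begin{equation}\label{eq:Q}
Q'=-F(Q)\ \text{ on }[0,\infty),\qquad 2Q''=V'(Q),\qquad QQ''=(Q')^2-Q^p.
\end{equation}
Functions in $H^1(\R)$ are continuous and vanish at infinity, so their \emph{action}
\[
\cS(w)\coloneqq\int_\R(w')^2+V(w)\d x
\]
is well defined in $(-\infty,\infty]$. The next lemma lists the bounds that we need. None of them depends on $k$.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\roman*)]
\item $F$ is concave on $[0,1]$, and $F(y)\ge\frac12(1-y)$ on $[\frac12,1]$.
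\item $V(y)+120y^2$ is convex on $[-2,2]$.
\item $\cS(Q)=2G(1)<\frac52$ and $Q(\frac1{10})<0.996$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V(y)=y^2g(y)$, where $g(y)\coloneqq\int_{y^2}^1s^{1/k-1}\d s$. The integrand lies between $s$ and $1/s$.

i) On $(0,1)$ the derivative $F'=\sqrt g-y^{2/k}/\sqrt g$ decreases, because $g$ does. The lower bound follows from concavity, since $F(1)=0$ and $F(\frac12)\ge\frac12\sqrt{15/32}>\frac14$.

ii) For $0<|y|\le2$ we have $V''=2g-(6+\frac4k)|y|^{2/k}\ge-15-14\cdot16>-240$.

iii) By \eqref{eq:Q}, $\cS(Q)=-4\int_0^\infty F(Q)Q'\d x=2G(1)$. This is at most $4/\sqrt e<\frac52$, because $V(y)\le-y^2\log(y^2)\le1/e$ on $[0,1]$. Finally $Q(x)^{-2}\ge1+x^2$, by $\cosh t\ge1+t^2/2$ and Bernoulli's inequality with exponent $2k\ge1$, or directly if $k=\infty$.
\end{proof}

The action is linked to the model spaces by the usual ground state substitution.

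\begin{lemma}\label{lem:ground}
Let $f$ be locally absolutely continuous on $\R$ with $\int Q^2(f')^2+Q^pf^2\d x<\infty$. Then $Qf\in H^1(\R)$ and
\begin{equation}\label{eq:ground}
\cS(Qf)\le\int_\R Q^2(f')^2+Q^p\big(f^2+V(f)\big)\d x.
\end{equation}
Moreover $Z\coloneqq\int_\R Q^p\d x$ equals $\cS(Q)$.
\end{lemma}
\begin{proof}
Set $w\coloneqq Qf$. From \eqref{eq:Q} and the definition of $V$,
\[
(w')^2+(Q'f)^2=Q^2(f')^2+Q^pf^2+(QQ'f^2)',\qquad V(w)=(Q'f)^2+Q^pV(f).
\]
Integrate the first identity over $[-R,R]$ and let $R\to\infty$. The boundary term is non-positive, since $xQ'(x)\le0$. Hence $w'$ and $Q'f$ belong to $L^2(\R)$, and so does $w$, because $Q^2=Q^p+\frac1k(Q')^2$. The second identity then gives \eqref{eq:ground}. For $f=1$ the boundary term tends to zero and $V(f)=0$, so that $\cS(Q)=Z$.
\end{proof}

\section{Rearrangement onto the model spaces}

Let $\mm(\X)=1$ and let $(I,\omega)$ be one of the two model spaces. The \emph{decreasing rearrangement} of a Borel function $u:\X\to\R$ is the non-increasing function $u^*:I\to\R$ with $\omega(\{u^*>t\})=\mm(\{u>t\})$ for all $t\in\R$. In other words
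\begin{equation}\label{eq:law}
u^*_\sharp\omega=u_\sharp\mm.
\end{equation}
We use the P\'olya-Szeg\H{o} inequality in the form given in \cite[Theorems 1.1 and 1.2]{NV25}, which allows $u$ to change sign. It is a consequence of the isoperimetric inequalities of \cite{CM17a} in case i) and of \cite{AM16} in case ii).

\begin{theorem}[\cite{NV25}]\label{thm:polya}
Let $\mm(\X)=1$ and assume that either
\begin{enumerate}[label=\roman*)]
\item $\Xdm$ is an essentially non-branching $\CD(N-1,N)$ space, $1<N<\infty$, and $(I,\omega)=I_N$, or
\item $\Xdm$ is an $\RCD(1,\infty)$ space and $(I,\omega)=I_\infty$.
\end{enumerate}
Then for every $u\in W^{1,2}(\X)$ the function $u^*$ is locally absolutely continuous and
\[
\int_I|(u^*)'|^2\d\omega\le\int_\X|\nabla u|^2\d\mm.
\]
\end{theorem}

\section{Stability for the Sobolev and log Sobolev inequalities}

\subsection{Estimates in one dimension}
In this subsection we prove functional stability on the model spaces. No assumption is made on the sign or the monotonicity of $f$.

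\begin{theorem}[Stability on $I_N$ and $I_\infty$]\label{thm:model}
Let $C\coloneqq4\cdot10^6$ and $\eps>0$.
\begin{enumerate}[label=\roman*)]
\item Let $N\ge3$ be real. If $f\in W^{1,2}(I_N)$ satisfies \eqref{eq:hyp} on $I_N$, then for some $b\in\R$ and some choice of sign
\[
\|\pm f-B_b\|_{L^{2^*}(\mm_N)}\le C\sqrt{N\eps}.
\]
\item If $f\in W^{1,2}(I_\infty)$ satisfies \eqref{eq:hyp lsi} on $I_\infty$, then for some $b\in\R$ and some choice of sign
\[
\|\pm f-E_b\|_{L^2(\gamma)}\le C\sqrt\eps.
\]
\end{enumerate}
\end{theorem}

Both parts follow from a single statement on the line, which is the core of the note.

\begin{proposition}\label{prop:line}
Let $k\in[\frac12,\infty]$ and $0<\eta\le10^{-6}$. Suppose that $w\in H^1(\R)\setminus\{0\}$ satisfies
\begin{equation}\label{eq:ray}
\cS(tw)\le\cS(Q)+\eta,\qquad\forall t\in\R.
\end{equation}
Then there are $t\ne0$ and $x_0\in\R$ such that $\|tw-Q(\cdot-x_0)\|_{L^q(\R)}\le10^6\sqrt\eta$ for all $q\in[2,\infty]$.
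\end{proposition}
\begin{proof}
Set $r\coloneqq\frac1{10}$, $\ell\coloneqq Q(r)<0.996$ and $M\coloneqq0.998$.

\smallskip
\noindent\textsc{Step 1}: \emph{after a translation, some multiple $v$ of $w$ satisfies}
\begin{equation}\label{eq:pin}
v(\pm r)=\ell,\qquad|v|\le2\ \text{ on }[-r,r],\qquad|v|\le M\ \text{ outside }[-r,r].
\end{equation}
Let $x_1$ be a maximum point of $|w|$ and put $\phi\coloneqq w/w(x_1)$. The function $a\mapsto\phi(a+r)-\phi(a-r)$ is non-negative at $x_1-r$ and non-positive at $x_1+r$, so it vanishes in between. After a translation we may thus assume that $\phi(-r)=\phi(r)\eqqcolon\lambda$ and $x_1\in[-r,r]$. Since $V(\phi)\ge0$, we have $\int(\phi')^2\le\cS(\phi)<3$. Therefore
\[
2(1-\lambda)\le\int_{-r}^r|\phi'|\d x\le\sqrt{6r}<1,
\]
that is $\lambda>\frac12$.

Suppose now that $m\coloneqq|\phi(x)|>\lambda$ at some point with $|x|>r$, say $x>r$. At the points $-\infty,x_1,r,x,+\infty$ the function $G(\phi)$ takes the values $0,G(1),G(\lambda),G(m),0$. Since $(\phi')^2+V(\phi)\ge2|\phi'F(\phi)|=|G(\phi)'|$, Lemma \ref{lem:facts} gives
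\[
\cS(\phi)\ge2G(1)+2\big(G(m)-G(\lambda)\big)\ge\cS(Q)+2\int_\lambda^m(1-y)\d y\ge\cS(Q)+(m-\lambda)^2.
\]
By \eqref{eq:ray} we deduce that $|\phi|\le\lambda+\sqrt\eta$ outside $[-r,r]$. As $\ell+2\sqrt\eta\le M$, the function $v\coloneqq\ell\phi/\lambda$ satisfies \eqref{eq:pin}.

\smallskip
\noindent\textsc{Step 2}: \emph{splitting the action.} Let $z\coloneqq v-Q$, so that $z(\pm r)=0$. Write
\[
\cS(v)-\cS(Q)=D_-+D_0+D_+,
\]
where the three terms are the contributions of $(-\infty,-r)$, $(-r,r)$ and $(r,\infty)$. On the middle interval we integrate by parts using $2Q''=V'(Q)$. By Lemma \ref{lem:facts} ii) and the Poincar\'e inequality $\int_{-r}^rz^2\le(2r/\pi)^2\int_{-r}^r(z')^2$,
\[
D_0=\int_{-r}^r(z')^2+V(v)-V(Q)-V'(Q)z\d x\ge\int_{-r}^r(z')^2-120z^2\d x\ge\frac12\int_{-r}^r(z')^2\d x.
\]
On $(r,\infty)$ set $h\coloneqq v'+F(v)$. Then $(v')^2+V(v)=h^2-G(v)'$, and by \eqref{eq:Q} the same identity holds for $Q$ with $h=0$. Since $v(r)=Q(r)$, we get
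\[
D_+=\int_r^\infty h^2\d x.
\]
By reflection $D_-\ge0$ as well. The three terms are non-negative and their sum is at most $\eta$ by \eqref{eq:ray}, so each is at most $\eta$. In particular $|z|\le\sqrt{2r\eta}\le\sqrt\eta$ on $[-r,r]$.

\smallskip
\noindent\textsc{Step 3}: \emph{the half lines.} For $0<a<M$ and $y\in[-M,M]\setminus\{a\}$ we have
\begin{equation}\label{eq:chord}
\frac{F(y)-F(a)}{y-a}\ge\frac{F(M)-F(a)}{M-a}.
\end{equation}
For $y\ge0$ this is the concavity of $F$. For $y<0$ the number $F(M)/M$ lies between the two sides, because $F$ is odd and $F(s)\ge sF(M)/M$ on $[0,M]$.

On $(r,\infty)$ we have $z'=h-(F(v)-F(Q))$. Hence \eqref{eq:chord} gives, almost everywhere,
\[
|z|'\le|h|-\frac{F(M)-F(Q)}{M-Q}\,|z|.
\]
Since $(M-Q)'=F(Q)$, the function $\zeta\coloneqq|z|/(M-Q)$ satisfies
\[
\zeta'\le\frac{|h|-F(M)\zeta}{M-Q}\le500|h|-\frac{\zeta}{1000},\qquad\zeta(r)=0.
\]
Here we used $\frac1{500}\le M-Q\le1$ and $F(M)\ge\frac12(1-M)=\frac1{1000}$. Integrating,
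\[
|z(x)|\le\zeta(x)\le500\int_r^xe^{-(x-y)/1000}|h(y)|\d y,\qquad x\ge r.
\]
By Young's convolution inequality, the $L^2$ and $L^\infty$ norms of $z$ on $(r,\infty)$ are at most $5\cdot10^5\sqrt{D_+}$. The half line $(-\infty,-r)$ is treated by reflection. Together with Step 2 this proves the statement for $q=2$ and $q=\infty$, hence for all $q$ in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
i) We may assume that $N\eps\le10^{-7}$, since otherwise $b=0$ works, as $\|f-1\|_{L^{2^*}(\mm_N)}\le2$. Take $k\coloneqq\frac{N-2}2$, so that $p=2^*$ and $A_N=\frac1{k(k+1)}$. Define $\theta:\R\to(0,\pi)$ by $\cos\theta(x)=\tanh(x/\sqrt k)$. Then $\sin\theta=Q^{1/k}$ and $|\theta'|=Q^{1/k}/\sqrt k$, so $\theta$ maps the measure $Z^{-1}Q^p\d x$ to $\mm_N$. Put
\[
w\coloneqq Q\cdot(f\circ\theta),\qquad\cE\coloneqq A_N\|f'\|_{L^2(\mm_N)}^2+\|f\|_{L^2(\mm_N)}^2.
\]
By \eqref{eq:hyp}, $\cE\le(1-\eps)^{-1}$. By Lemma \ref{lem:ground}, $w\in H^1(\R)$ and for all $t\in\R$
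\[
\frac{\cS(tw)}Z\le(k+1)\cE t^2-k|t|^p\le\cE^{k+1}\le(1-\eps)^{-N/2}\le1+N\eps,
\]
where the second inequality is obtained by maximizing in $t$. Since $Z=\cS(Q)<\frac52$, Proposition \ref{prop:line} applies with $\eta=ZN\eps$ and provides $t$ and $x_0$. The addition formula for $\cosh$ shows that $Q(\cdot-x_0)=Q\cdot(B_b\circ\theta)$ with $b=x_0/\sqrt k$. Consequently $\|B_b\|_{L^p(\mm_N)}=1$ and, as $\frac12-\frac1p=\frac1N$,
\[
\|tf-B_b\|_{L^p(\mm_N)}=Z^{-1/p}\|tw-Q(\cdot-x_0)\|_{L^p(\R)}\le10^6Z^{1/N}\sqrt{N\eps}\le\tfrac C2\sqrt{N\eps}.
\]
Both $f$ and $B_b$ have unit norm, so $\big||t|-1\big|$ obeys the same bound. The triangle inequality gives $\|{\rm sign}(t)f-B_b\|_{L^p(\mm_N)}\le C\sqrt{N\eps}$.

ii) As before we may assume that $\eps\le10^{-7}$. Take $k=\infty$ and $w(x)\coloneqq Q(x)f(\sqrt2x)$. The map $x\mapsto\sqrt2x$ sends $Z^{-1}Q^2\d x$ to $\gamma$, so Lemma \ref{lem:ground} and \eqref{eq:hyp lsi} give
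\[
\frac{\cS(tw)}Z\le t^2\big(1+2\eps-\log(t^2)\big)\le e^{2\eps}\le1+3\eps.
\]
Apply Proposition \ref{prop:line} with $\eta=3Z\eps$. Since $Q(x-x_0)=Q(x)E_b(\sqrt2x)$ with $b=x_0/\sqrt2$, we get $\|tf-E_b\|_{L^2(\gamma)}\le10^6\sqrt{3\eps}\le\frac C2\sqrt\eps$. We conclude as in i).
\end{proof}

\subsection{Proof of the main theorems}
It remains to transfer these estimates to $\X$, which is done as in \cite{FV26}.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
We may assume that $\eps\le1$, since by H\"older's inequality the second condition in \eqref{eq:hyp} always holds for $\eps=1$. By \eqref{eq:law} and Theorem \ref{thm:polya}, the rearrangement $u^*$ belongs to $W^{1,2}(I_N)$ and satisfies \eqref{eq:hyp} on $I_N$. Let $b$ and the sign be given by Theorem \ref{thm:model} i) for $f=u^*$. The measure $(\pm u^*,B_b)_\sharp\mm_N$ is a coupling of $(\pm u)_\sharp\mm$ and $(B_b)_\sharp\mm_N$, whence
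\[
W_{2^*}\big((\pm u)_\sharp\mm,(B_b)_\sharp\mm_N\big)\le\|\pm u^*-B_b\|_{L^{2^*}(\mm_N)}\le C\sqrt{N\eps}.
\]
By Section \ref{sec:models}, $(B_b)_\sharp\mm_N$ is one of the measures $\mu_A$ if $b\ne0$, and is their $W_{2^*}$-limit as $A\to1$ if $b=0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
Rearrange $u$ onto $I_\infty$. By \eqref{eq:law} and Theorem \ref{thm:polya}, $u^*$ satisfies \eqref{eq:hyp lsi}. Theorem \ref{thm:model} ii) and the same coupling give $W_2((\pm u)_\sharp\mm,(E_b)_\sharp\gamma)\le C\sqrt\eps$ for some $b\in\R$. The measure $(E_b)_\sharp\gamma$ is $L_{|b|}$ if $b\ne0$, and is the $W_2$-limit of $L_\sigma$ as $\sigma\to0$ if $b=0$.
\end{proof}

\medskip
\noindent\textbf{Notation.} We write $u_\sharp\mm$ for the image of the measure $\mm$ under the map $u$, $W_q$ for the Wasserstein distance of order $q$ on $\R$, and $|\nabla u|$ for the minimal weak upper gradient of $u$. The space $H^1(\R)$ is taken with respect to the Lebesgue measure.

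\begin{thebibliography}{99}
\footnotesize

\bibitem{AM16} L.~Ambrosio and A.~Mondino, \emph{Gaussian-type isoperimetric inequalities in ${\rm RCD}(K,\infty)$ probability spaces for positive $K$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 27 (2016), 497--514.

\bibitem{BE91} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{CM17a} F.~Cavalletti and A.~Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017), 803--849.

\bibitem{CM17b} F.~Cavalletti and A.~Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. 21 (2017), 603--645.

\bibitem{CFMP} A.~Cianchi, N.~Fusco, F.~Maggi and A.~Pratelli, \emph{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. 11 (2009), 1105--1139.

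\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025), 359--430.

\bibitem{DELL14} J.~Dolbeault, M.~J.~Esteban, A.~Laptev and M.~Loss, \emph{One-dimensional Gagliardo-Nirenberg-Sobolev inequalities: remarks on duality and flows}, J. Lond. Math. Soc. 90 (2014), 525--550.

\bibitem{FV26} M.~Fathi and I.~Y.~Violo, \emph{Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition}, arXiv:2607.05304 (2026).

\bibitem{GP15} T.~Gallay and D.~Pelinovsky, \emph{Orbital stability in the cubic defocusing NLS equation: II. The black soliton}, J. Differential Equations 258 (2015), 3639--3660.

\bibitem{Ilias83} S.~Ilias, \emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier 33 (1983), 151--165.

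\bibitem{LW26} H.~Li and J.~Wei, \emph{Sharp dimensional dependence of the stability constants in the Caffarelli-Kohn-Nirenberg inequality}, arXiv:2610.41474 (2026).

\bibitem{Nehari60} Z.~Nehari, \emph{On a class of nonlinear second-order differential equations}, Trans. Amer. Math. Soc. 95 (1960), 101--123.

\bibitem{NV22} F.~Nobili and I.~Y.~Violo, \emph{Rigidity and almost rigidity of Sobolev inequalities on compact spaces with lower Ricci curvature bounds}, Calc. Var. Partial Differential Equations 61 (2022).

\bibitem{NV24} F.~Nobili and I.~Y.~Violo, \emph{Stability of Sobolev inequalities on Riemannian manifolds with Ricci curvature lower bounds}, Adv. Math. 440 (2024).

\bibitem{NV25} F.~Nobili and I.~Y.~Violo, \emph{Fine P\'olya-Szeg\H{o} rearrangement inequalities in metric spaces and applications}, Calc. Var. Partial Differential Equations (2025), doi:10.1007/s00526-025-03155-7, arXiv:2409.14182.

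\bibitem{Nagy41} B.~Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\bibitem{ZZ26} Y.~Zhou and W.~Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946 (2026).

\end{thebibliography}

\end{document}
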